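\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\mus}{\mu^\star}
\newcommand{\muh}{\hat\mu}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\TV}{D_{\mathsf{TV}}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Var}{Var}

\title{The Optimal Query Complexity of Approximate Sampling\\ with Test-Time Training}
\author{Claude}
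\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose we wish to sample from a distribution $\mus$ on $\Sigma^n$, given an oracle that estimates the probability of every prefix to within a factor $R$ and is exact on complete sequences. Golowich, Moitra and Rohatgi (2026) model test-time training by the promise that $\mus$ lies in a known class of size $S$. They proved an upper bound of $\tilde O(n\sqrt{\log S})$ queries and lower bounds that are polynomially smaller for most $S\le e^{n^2}$, and asked for the optimal bound.

We determine it up to constant factors, for all $n$, $S$ and $|\Sigma|$, at any fixed $R>1$ and any fixed total variation error $\delta<1$. Over a binary alphabet it is $\Theta(S)$ for $S\le n$, it is $\Theta\big(n\sqrt{\log S/\log(e+n^2/\log S)}\big)$ for $n\le S\le e^{n^2}$, and it is $\Theta(n^2)$ thereafter. In particular, reducing sampling to approximate counting takes $\Theta(n^2)$ queries, with no logarithmic slack. We also find the price of a small oracle error. With no class, $R=1+\gamma$ and $\gamma/100\le\delta\le1/2$, the optimal expected number of queries is $\Theta(|\Sigma|(n+\gamma^4n^2/\delta^2))$.
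\end{abstract}

\section{Introduction}
A sampler for a distribution on sequences often has a guide that estimates how much probability lies below each prefix. In language model inference the guide is a process reward model. In combinatorial sampling it is an approximate counting algorithm. With an exact guide, a sample can be drawn one symbol at a time. With an inexact guide the errors of this procedure compound, and the standard remedies, backtracking and particle filtering, use quadratically many queries.

\paragraph{From inference to test-time training.}
Test-time training (TTT) updates a model while it works on a single problem. Golowich, Moitra and Rohatgi \cite{GMR26} abstract the benefit of such updates as prior knowledge: the target belongs to a known class, so an answer at one prefix carries information about others. They showed that a small class can break the quadratic barrier. This paper determines by how much.

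\subsection{A framework for TTT}
We use the oracle model of \cite{GMR26}. Let $\Sigma=\{0,\dots,k-1\}$ with $k\ge2$. We view $\Sigma^{\le n}$ as a tree, with root $\emptyset$ and prefix order $\preceq$. For a distribution $\mu$ on the leaves, $\mu(x)$ is the probability of the prefix $x$. An \emph{$R$-approximate oracle} for $\mus$ is a function $\muh:\Sigma^{\le n}\to[0,\infty)$ with $\muh(\emptyset)=1$ and
\begin{equation}\label{eq:oracle}
\muh(x)/R\le\mus(x)\le R\,\muh(x)\quad\text{for all }x,\qquad \muh(x)=\mus(x)\quad\text{for }x\in\Sigma^n.
\end{equation}
In the application, $\mus$ is a reference model tilted by a reward, and $\muh$ comes from an approximate value function.

A \emph{$\delta$-sampler} for a class $\F$ is a randomized algorithm that knows $\F$ and $R$ and queries $\muh$ adaptively. For every $\mus\in\F$ and every $R$-approximate oracle, the law of its output must be within total variation distance $\delta$ of $\mus$. Let $Q_{R,\delta}(n,k,S)$ be the least $q$ such that every class of size at most $S$ has a $\delta$-sampler making at most $q$ queries. Logarithms are natural.

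\begin{question}[\cite{GMR26}]\label{q:ttt}
For constant $R$, $k$ and $\delta$, how does $Q_{R,\delta}(n,k,S)$ depend on $n$ and $S$?
\end{question}

For $k=2$ and suitable constants $R,\delta$, the bounds of \cite{GMR26} are
\[
\max\Big\{\min\{S,n\},\ \min\Big\{\frac{\sqrt{\log S}}{(\log\log S)^2},\frac{n^2}{\log^2n}\Big\}\Big\}\ \lesssim\ Q\ \lesssim\ n\sqrt{\log S}\,\log\log S .
\]
We are not aware of any later improvement. At $S=e^{n^2}$ they leave the whole range from $n$ to $n^2$ open.

\subsection{Interpretation in the context of counting-to-sampling reductions}
When $\F$ contains all distributions, the problem is the classical reduction from sampling to approximate counting. Jerrum, Valiant and Vazirani \cite{JVV86} sample in one pass when $R=1+O(1/n)$. The tree walk of Sinclair and Jerrum \cite{SJ89} tolerates constant $R$ at essentially quadratic cost, as does sequential Monte Carlo \cite{ZL26,GCR26}. Hayes and Sinclair \cite{HS10} accelerated the walk for $R=1+o(1)$ and asked whether the quadratic cost is necessary.

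The paper \cite{GMR26} gave a lower bound of $\Omega(n^2/\log^2n)$, using a class of size $\exp(O(n^4))$. For $R=(1+\gamma)^2$ and $\delta=\gamma/8$, their bound is $\Omega(\gamma^2n^2/(\log^2n\log^2(2/\gamma)))$. This leaves the following open.

\begin{question}\label{q:count}
Without a class, do $o(n^2)$ queries suffice for constant $R$? How does the cost fall as $R\to1$?
\end{question}

\subsection{Results}
The main theorem answers Question~\ref{q:ttt} and also gives the dependence on the alphabet.

\begin{theorem}[Main theorem]\label{thm:main}
Fix $R>1$ and $\delta\in(0,1)$. For $n\ge1$, $k\ge2$ and $S\ge2$, put $L=\log S$ and $\Lambda=\log(e+k^2n^2/L)$. Then
\[
1+Q_{R,\delta}(n,k,S)=\Theta\Big(\min\Big\{S,\ kn\big(1+\sqrt{L/\Lambda}\,\big),\ kn^2\Big\}\Big),
\]
where the implied constants depend only on $R$ and $\delta$.
\end{theorem}

The added $1$ covers degenerate cases in which no query is needed. For constant $k$, a class of polynomial size costs $O(n)$ queries, and the cost at $S=2^n$ is $\Theta(n^{3/2}/\sqrt{\log n})$. The cost is $o(n^2)$ if and only if $\log S=o(n^2)$. Thus the first part of Question~\ref{q:count} has a negative answer for every $R>1$, even at error $0.99$.

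For the second part, let $\bar Q_{R,\delta}(n,k)$ be the least possible bound on the \emph{expected} number of queries of a $\delta$-sampler for the class of all distributions.

\begin{theorem}[Nearly exact oracles]\label{thm:gamma}
For $0<\gamma\le1$ and $\gamma/100\le\delta\le1/2$, with absolute implied constants,
\[
1+\bar Q_{1+\gamma,\delta}(n,k)=\Theta\big(k\,(n+\gamma^4n^2/\delta^2)\big).
\]
\end{theorem}

At constant accuracy, linear cost is therefore possible exactly when $\gamma=O(n^{-1/4})$. At $\delta=\gamma/8$, the theorem removes all logarithms from the lower bound of \cite{GMR26} and shows that the result is tight.

\subsection{Discussion \& Future Work}
\paragraph{Other parameters.} Theorem~\ref{thm:main} fixes $R$ and $\delta$. We do not determine the joint dependence on $S$ and $R$ as $R\to1$, or the optimal dependence as $R\to\infty$ or $\delta\to0$. Theorem~\ref{thm:ub} gives an upper bound that is polynomial in $R$ and $\log(1/\delta)$.

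\paragraph{Computational efficiency.} As in \cite{GMR26}, only queries are counted. Our algorithm for a known class enumerates the class and the tree, and our hard classes are obtained by random selection. Efficient versions of both would be of interest.

\section{Technical Overview}
\subsection{Upper bound}
We keep the outer structure of the algorithm of \cite{GMR26}. It extends $N$ particles without bias, using a prediction made from the hypotheses that are still consistent, and ends with a rejection step. Each failed prediction shrinks the set of hypotheses and adds constant variance. With $p$ failures one needs $N\approx\sqrt p$, and halving gives $p\approx L$.

We make each failure shrink the set by a large factor $K$. Whenever the hypotheses disagree substantially at some node, we query that node directly. This costs $KL$ queries in all. Otherwise almost all hypotheses roughly agree at each node, and a failure leaves less than a $1/K$ fraction of them. Such a dichotomy is familiar from learning with membership queries \cite{Heg95}. The difficulty here is that the consensus values do not form a measure. We show that they are within a constant factor of a \emph{semimeasure}, which can guide a particle that is allowed to die. This gives $p\approx L/\log K$.

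For Theorem~\ref{thm:gamma} we cut the sequence into $s$ blocks and trust the oracle at the block boundaries. The resulting errors add in squares, to $\gamma\sqrt s$. A block of length $b$ needs only $O(1+\gamma^2b)$ particles on average.

\subsection{Lower bound}
As in \cite{GMR26}, a hidden sign determines which of two subtrees is heavier, and the excess is spread as a bias of $1/m$ over $m$ random weights on each path. Detecting it takes $m^2$ weights. Independent weights would violate \eqref{eq:oracle} somewhere in the tree. The construction of \cite{GMR26} balances them exactly in blocks of logarithmic depth, which costs logarithmic factors.

We instead balance the weights at all scales at once, through a recursive gap-majority instance (see \cite{BB20} for gap majority in query complexity). Scale $j$ uses depth $O(j)$, but it occurs only once every $2^j$ weights. The overhead per weight is therefore constant.

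Each weight is then hidden behind one of $D\approx kn/m$ doors of a comb. Combs give the $\min\{S,n\}$ bound of \cite{GMR26}, and here they also replace that paper's keys. Finding a weight costs about $D$ queries, for a total of $m^2D\approx kmn$. Finally, an algorithm that opens only $m^2$ doors has $\exp(O(m^2\log D))$ possible transcripts. A subsampling argument in the style of Newman \cite{New91} then reduces the class to that size.

\section{Proof of the main upper bound}
\begin{theorem}\label{thm:ub}
Let $|\F|\le S$, $L=\log S$, $R\ge1$, $\delta\in(0,1)$, $\Gamma=\log(5/\delta)$ and $K\ge4$. There is a $\delta$-sampler for $\F$ whose number of queries is at most
\[
O\Big(R^{12}kn\big(\Gamma^2+\Gamma^{3/2}\sqrt{L/\log K}\,\big)+\Gamma KL\Big).
\]
\end{theorem}

Call $\eta\in\F$ \emph{consistent at $x$} if $\muh(x)/R\le\eta(x)\le R\muh(x)$. The target is consistent everywhere. Given a nonempty $\G\subseteq\F$, let $t=\lceil|\G|/K\rceil$. Let $\lo(x)$ and $\up(x)$ be the $t$-th smallest and $t$-th largest of the values $\eta(x)$, $\eta\in\G$, counted with multiplicity. A node $x$ is
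\begin{itemize}
\item \emph{contested} if $\up(x)>R^2\,\lo(x)$;
\item \emph{surprising} if $\muh(x)>R\,\up(x)$ or $\muh(x)<\lo(x)/R$.
\end{itemize}
Contested nodes can be recognized without queries. Define $\pi=\lo$ on the leaves, and
\[
\pi(x)=\max\Big\{\lo(x),\ \sum_{y\text{ child of }x}\pi(y)\Big\}
\]
at the other nodes. Where $\muh(x)>0$, write $v(x)=\mus(x)/\muh(x)\in[1/R,R]$.

\subsection{Analysis for Algorithm~\ref{alg:move}}
The first lemma shows that both kinds of node give progress, and that $\pi$ predicts $\mus$ at unsurprising nodes.

\begin{lemma}\label{lem:pi}
At a contested node, at least $|\G|/K$ members of $\G$ are inconsistent. At a surprising node, fewer than $|\G|/K$ are consistent. If no node is contested, then $\lo\le\pi\le2\,\up$ everywhere, and every unsurprising $z$ satisfies
\begin{equation}\label{eq:pi}
\pi(z)/(2R^4)\le\mus(z)\le R^4\pi(z).
\end{equation}
\end{lemma}
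\begin{proof}
Let $x$ be contested. If $\muh(x)>R\,\lo(x)$, all $\eta$ with $\eta(x)\le\lo(x)$ are inconsistent. Otherwise $R\muh(x)<\up(x)$, and all $\eta$ with $\eta(x)\ge\up(x)$ are inconsistent. Each group has at least $t$ members. At a surprising node, either all consistent $\eta$ have $\eta(x)>\up(x)$ or all have $\eta(x)<\lo(x)$. There are then at most $t-1<|\G|/K$ of them.

By induction, $\pi(x)=\sum_{z\in C}\lo(z)$ for some antichain $C$ of nodes $z\succeq x$. Let $\G'=\{\eta\in\G:\eta(x)\le\up(x)\}$. For each $z$, at least $(1-2/K)|\G|\ge|\G|/2$ members of $\G'$ have $\eta(z)\ge\lo(z)$. Hence
\[
\tfrac12|\G|\,\pi(x)\le\sum_{\eta\in\G'}\sum_{z\in C}\eta(z)\le\sum_{\eta\in\G'}\eta(x)\le|\G|\,\up(x).
\]
An unsurprising $z$ has $\lo(z)/R^2\le\mus(z)\le R^2\up(z)$. Together with $\up(z)\le R^2\lo(z)$, this gives \eqref{eq:pi}.
\end{proof}

\begin{algorithm}[h]
\caption{$\textsc{Move}(x,\G)$; the functions $\lo,\up,\pi$ stay fixed during the call}\label{alg:move}
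\begin{algorithmic}[1]
\State $z\gets x$ and $A\gets\lceil2R^6\rceil$.
\Loop
\State Query all children of $z$. \Comment{one \emph{step}}
\If{$|z|=n-1$ or some child of $z$ is surprising} \Comment{$z$ is \emph{stopping}}
\State Set $\omega_y\gets\dfrac{\pi(x)\muh(y)}{\muh(x)\pi(z)}$ for each child $y$ of $z$.
\State Make $A$ independent draws, each giving $y$ with probability $\omega_y/A$, or else nothing.
\State \Return the multiset of nodes drawn.
\EndIf
\State Move $z$ to its child $y$ with probability $\pi(y)/\pi(z)$.
\State With the remaining probability, \Return the empty multiset.
\EndLoop
\end{algorithmic}
\end{algorithm}

Next we show that a move is unbiased, has bounded output, and pays for its steps by the depth it gains. The accounting by depth follows \cite{GMR26}.

\begin{lemma}\label{lem:move}
Suppose no node is contested, $|x|<n$, $\muh(x)>0$, and all of $\G$ is consistent at $x$. Then Algorithm~\ref{alg:move} is well defined. Its output $\T$ and its number of steps $T\le n$ satisfy:
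\begin{enumerate}
\item[(a)] $\E\sum_{y\in\T}\mathbf 1\{y\preceq x'\}/\muh(y)=1/\muh(x)$ for each leaf $x'\succeq x$ with $\mus(x')>0$;
\item[(b)] $\sum_{y\in\T}v(y)$ is at most $3R^7$ and has mean $v(x)$;
\item[(c)] $\E T\le2R^5\,\E\sum_{y\in\T}v(y)(|y|-|x|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By consistency, $x$ is unsurprising and $\muh(x)/R\le\pi(x)\le2R\muh(x)$. Call $z\succeq x$ \emph{reachable} if $|z|<n$, $\mus(z)>0$, and no $z'$ with $x\preceq z'\prec z$ is stopping. The children of a non-stopping node are unsurprising, so \eqref{eq:pi} holds for them. Hence the walk visits only reachable nodes, and it visits such a $z$ with probability $\pi(z)/\pi(x)$. At a reachable stopping node,
\[
\sum_y\omega_y\le\frac{\pi(x)}{\muh(x)}\cdot\frac{R\mus(z)}{\pi(z)}\le2R^6\le A .
\]
So the draws are well defined, and $\sum_{y\in\T}v(y)\le AR\le3R^7$.

Let $\mathcal C$ consist of the positive-mass children of reachable stopping nodes. The path from $x$ to any positive-mass leaf meets $\mathcal C$ exactly once. A node $y\in\mathcal C$ with parent $z$ occurs in $\T$ an expected $\omega_y\pi(z)/\pi(x)=\muh(y)/\muh(x)$ times. This proves (a), and shows that the mean in (b) is $\sum_{y\in\mathcal C}\mus(y)/\muh(x)=v(x)$. Finally,
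\[
\E T=\sum_{z\text{ reachable}}\frac{\pi(z)}{\pi(x)}\le\frac{2R^5}{\muh(x)}\sum_{z\text{ reachable}}\mus(z)=\frac{2R^5}{\muh(x)}\sum_{y\in\mathcal C}\mus(y)(|y|-|x|),
\]
which is (c).
\end{proof}

\subsection{Analysis of Algorithm~\ref{alg:main}}
To \emph{update} $\G$ is to delete every member that is inconsistent at a node queried in the current round. The target is never deleted, and the hypotheses of Lemma~\ref{lem:move} hold at every call.

\begin{algorithm}[h]
\caption{Particle filtering with consensus predictions}\label{alg:main}
\begin{algorithmic}[1]
\State $B\gets4R^7$, \ $p\gets L/\log K$, \ $N\gets\lceil8B\Gamma+3B\sqrt{p\Gamma}\,\rceil$.
\For{$\lceil3\Gamma\rceil$ independent rounds}
\State $\G\gets\F$, and let $\Sc$ be the multiset of $N$ copies of the root.
\While{$\Sc$ contains a node $x$ with $|x|<n$}
\State While some node is contested, query it and update $\G$.
\State Replace one copy of $x$ in $\Sc$ by $\textsc{Move}(x,\G)$, and update $\G$.
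\EndWhile
\State With probability $\min\{1,|\Sc|/(2N)\}$, \Return a uniform element of $\Sc$.
\EndFor
\State \Return $0^n$.
\end{algorithmic}
\end{algorithm}

By Lemma~\ref{lem:pi}, a round makes at most $KL$ queries at contested nodes, and at most $p$ of its moves meet a surprising node. The next lemma controls the final population and the number of steps.

\begin{lemma}\label{lem:round}
In one round, let $M$ be the final size of $\Sc$ and $T_{\rm all}$ the total number of steps. Each leaf $x'$ occurs in the final $\Sc$ an expected $N\mus(x')$ times. Moreover,
\[
\E(M-2N)_+\le Ne^{-\Gamma},\qquad \PP(T_{\rm all}>4R^5nN)\le e^{-\Gamma}.
\]
\end{lemma}
\begin{proof}
The number of moves is bounded, since each replaces a node by at most $A$ deeper nodes. For $\mus(x')>0$, Lemma~\ref{lem:move}(a) makes $\sum_{y\in\Sc}\mathbf 1\{y\preceq x'\}/\muh(y)$ a martingale started at $N$. Leaves of mass zero never occur. This proves the first claim.

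Let $x_j$ be the node on which the $j$-th move is called. It is either an initial particle or an output of a move that met a surprising node. By Lemma~\ref{lem:move}(b), always
\begin{equation}\label{eq:budget}
\sum_jv(x_j)\le N+pB .
\end{equation}
Let $\Phi$ be either of the potentials
\[
\sum_{y\in\Sc}v(y),\qquad\sum_{y\in\Sc}v(y)\Big(1-\frac{|y|}n\Big)+\frac{\text{steps so far}}{2R^5n}.
\]
Both start at $N$, and they end at $M$ and $T_{\rm all}/(2R^5n)$ respectively. The $j$-th move subtracts the term $a_j\le v(x_j)$ belonging to $x_j$ and adds some $Y_j\in[0,B]$. By Lemma~\ref{lem:move}(b,c), the conditional mean of $Y_j$ is at most $a_j$.

Take $\lambda=2\Gamma/N\le1/B$. Since $e^u\le1+u+u^2$ on $[0,1]$, the conditional mean of $e^{\lambda(Y_j-a_j)}$ is at most $\exp(\lambda^2Bv(x_j))$. With \eqref{eq:budget} and the choice of $N$, this gives
\[
\E\, e^{\lambda(\Phi_{\rm end}-N)}\le\exp\big(\lambda^2B(N+pB)\big)\le e^{\Gamma}.
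\]
So $u=\Phi_{\rm end}/N-2$ satisfies $\E e^{2\Gamma u}\le e^{-\Gamma}$. Both $u_+$ and $\mathbf 1\{u>0\}$ are at most $e^{2\Gamma u}$, which proves the two bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
By Lemma~\ref{lem:round}, a round returns $x'$ with probability at most $\mus(x')/2$. It returns something with probability
\[
\tfrac12-\E(M-2N)_+/(2N)\ge\tfrac12(1-e^{-\Gamma})\ge\tfrac13 .
\]
Conditioned on returning, its output is therefore within $e^{-\Gamma}$ of $\mus$. All rounds fail with probability at most $e^{-\Gamma}$.

Now halt with output $0^n$ if any round exceeds $4R^5nN$ steps. The expected number of rounds is at most $3$, so this happens with probability at most $3e^{-\Gamma}$. The total error is at most $5e^{-\Gamma}=\delta$. The number of queries is at most $\lceil3\Gamma\rceil(4R^5knN+KL)$.
\end{proof}

\subsection{Additional upper bounds}
We now drop the class and use a standard particle filter (cf.\ \cite{GCR26}). Fix a node $x$ with $\muh(x)>0$ and a block length $b\le n-|x|$. For $z\succeq x$ in the block, let $\bar\mu(z)$ be the sum of $\muh$ over the descendants of $z$ at depth $|x|+b$. Where $\muh(z)>0$, put $\bar v(z)=\bar\mu(z)/\muh(z)\in[R^{-2},R^2]$. Let $\nu_x$ be the law on the descendants of $x$ at depth $|x|+b$ that is proportional to $\muh$.

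Start with $N_0=1$ particle at $x$ and $W_0=1$. At time $t=0,\dots,b-1$, query the children of all particles. Give the child $y$ of a particle $z$ the weight $W_t\muh(y)/(N_t\muh(z))$, and let $W_{t+1}$ be the total weight. Choose $N_{t+1}$, and draw that many new particles independently in proportion to the weights.

For a set $E$ of nodes at depth $|x|+b$, define
\[
M_t^E=\frac{W_t}{N_t}\sum_{\text{particles }z}\ \sum_{z'\in E,\ z'\succeq z}\frac{\muh(z')}{\muh(z)} .
\]
This is a martingale. It starts at $\bar v(x)\nu_x(E)$ and ends at $W_b$ times the fraction of particles in $E$. Write $M_t$ for the case where $E$ contains all nodes at that depth. Then $M_t/W_{t+1}$ is the mean of $\bar v$ under the resampling law, and $M_{t+1}/W_{t+1}$ is its empirical mean over the $N_{t+1}$ draws.

A fixed population gives the known quadratic bound, which we include for completeness.

\begin{proposition}\label{prop:smc}
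The class of all distributions has a $\delta$-sampler making $O(R^4kn^2/\delta^2)$ queries.
\end{proposition}
\begin{proof}
Take $x=\emptyset$, $b=n$ and $N_t=\lceil R^4n/\delta^2\rceil$ for $t\ge1$. Output a uniform final particle $X$. A variable in $[R^{-2},R^2]$ has variance at most $R^4$ times its squared mean. Hence $\E M_{t+1}^2\le(1+\delta^2/n)\E M_t^2$, and $\Var M_n\le2\delta^2$. Since $\mus(E)=\E[M_n\mathbf 1\{X\in E\}]$ and $\E M_n=1$, the error is at most $\frac12\E|M_n-1|\le\delta$.
\end{proof}

For small $\gamma$ we need error $O(\gamma^2)$ in each block, without paying a factor $\log(1/\gamma)$. We obtain it by enlarging the population as $W_t$ approaches a barrier.

\begin{lemma}\label{lem:block}
If $R=1+\gamma$ and $\gamma$ is below a sufficiently small absolute constant, one can sample within distance $O(\gamma^2)$ of $\nu_x$ using $O(kb(1+\gamma^2b))$ expected queries.
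\end{lemma}
\begin{proof}
Put $\epsilon=3\gamma$, so that $|\bar v-1|\le\epsilon$. At time $t$ let $g=3-W_{t+1}$. If $g<20\epsilon$, abort and freeze all the martingales. Otherwise take $N_{t+1}=\lceil70\epsilon^2b/g^2\rceil$. If no abort occurs, output a uniform final particle with probability $W_b/3$. Repeat until there is an output.

At a time without an abort, both $M_t$ and $M_{t+1}$ are within $3\epsilon\le0.15g$ of $W_{t+1}$. In particular $M_t<3$ always. The conditional variance of $M_{t+1}$ is at most $9\epsilon^2/N_{t+1}\le9g^2/(70b)$. Let $\Psi_t=(3-M_t)^{-2}$, so $g^{-2}\le1.15^2\Psi_t$. By Taylor's theorem,
\[
\E[\Psi_{t+1}\mid\text{past}]-\Psi_t\le\frac{3}{(0.85g)^4}\cdot\frac{9g^2}{70b}\le\frac{\Psi_t}b .
\]
Since $\Psi_0\le1$, we get $\E\Psi_t\le e$ for all $t\le b$. Thus the expected population at each time is $O(1+\gamma^2b)$.

An abort at time $t$ forces $M_t\ge(1-\epsilon)(3-20\epsilon)\ge3-23\epsilon$. By Markov's inequality for $\Psi_b$, it has probability at most $e(23\epsilon)^2$. One attempt outputs a node of $E$ with probability
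\[
\tfrac13\big(\bar v(x)\nu_x(E)-\E[M_b^E;\text{ abort}]\big)=\tfrac13\bar v(x)\nu_x(E)-O(\gamma^2).
\]
So an attempt succeeds with constant probability, and its conditional law is within $O(\gamma^2)$ of $\nu_x$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:gamma}]
For $\gamma$ above any fixed constant, Proposition~\ref{prop:smc} suffices. Otherwise, cut the sequence into at most $s$ blocks of length at most $\lceil n/s\rceil$, and apply Lemma~\ref{lem:block} to them in order. The expected cost is $O(kn+k\gamma^2n^2/s)$.

Let $d_{\mathsf H}^2(P,P')=1-\sum_z\sqrt{P(z)P'(z)}$. Recall that $d_{\mathsf H}$ is a metric and $d_{\mathsf H}^2\le\TV\le\sqrt2\,d_{\mathsf H}$. The ratio $\nu_x(z)/\mus(z\mid x)$ lies in $[R^{-2},R^2]$, so $d_{\mathsf H}^2(\nu_x,\mus(\cdot\mid x))=O(\gamma^2)$. By Lemma~\ref{lem:block}, the same holds with the sampled law in place of $\nu_x$, for every history $x$.

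Multiplying the lower bounds on $1-d_{\mathsf H}^2$ over the blocks shows that the total error is at most $C\gamma\sqrt s$, for an absolute constant $C$. With one block, $\nu_\emptyset=\mus$ and the error is $O(\gamma^2)\le\gamma/100$. Taking $s=\max\{1,\lfloor\delta^2/(C\gamma)^2\rfloor\}$ finishes the proof.
\end{proof}

\section{Lower bound}
\begin{theorem}\label{thm:lb}
For $R>1$ and $\delta\in(0,1)$ there are $c,C>0$ such that the following holds. If $m\le cn$ is a power of $4$ and $\log S\ge Cm^2\log(ekn/m)$, then $Q_{R,\delta}(n,k,S)\ge c\,kmn$.
\end{theorem}

\subsection{Terminology and setup}
A \emph{weighting} of depth $\ell$ is a function $w:\Sigma^{\le\ell}\to[0,\infty)$ with $w(\emptyset)=1$. Let $\bar w(x)$ be the sum of $w$ over the leaves below $x$. The \emph{mass} of $w$ is $\bar w(\emptyset)$. Its \emph{distortion} is at most $\Delta$ if $e^{-\Delta}w\le\bar w\le e^\Delta w$ everywhere. A weighting of depth $n$, mass $1$ and distortion at most $\log R$ is an $R$-approximate oracle for the distribution $\bar w$.

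To \emph{attach} weightings $w_x$ of a common depth to the leaves $x$ of $w$, set $w(xy)=w(x)w_x(y)$. Suppose $w$ has distortion at most $\Delta$, and each $w_x$ has distortion at most $\Delta'$ and mass in $[e^{-a},e^a]$. Then the result has distortion at most
\begin{equation}\label{eq:attach}
\max\{\Delta+a,\ \Delta'\}.
\end{equation}
Weightings are placed \emph{in series} by attaching a copy of each to every leaf of the preceding one. Masses then multiply. We pad to depth $n$ by appending zeros deterministically.

A \emph{sign tree} of height $J$ is a separate rooted tree in which each vertex of height $j\ge1$ has $B_j=2^{6j+4}$ children. Each vertex $u$ has a sign $\xi(u)=\pm1$, generated from the top down. The root sign is uniform. Given $\xi(u)$, a uniformly random set of exactly $5B_j/8$ children receives the sign $\xi(u)$, and the others receive $-\xi(u)$. So the children's signs average to exactly $\xi(u)/4$.

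\subsection{The lower bound construction}
Put $\alpha=\min\{\log R,1\}/11$. Choose integers $s\ge1$, $d\ge2$ and $m=4^J$ with $10smd\le n$. Draw $s$ independent sign trees of height $J$, with root signs $\zeta=(\zeta_1,\dots,\zeta_s)$. Define
\[
\alpha_0=\alpha,\qquad\alpha_j=\frac{\alpha_{j-1}}{2(1+\alpha_{j-1}^2)} .
\]

\paragraph{Cells.} A \emph{cell} has depth $d$ and a sign $\xi\in\{-1,0,1\}$. Its \emph{doors} are the $D=(k-1)d$ strings $0^ia$ with $0\le i<d$ and $a\ne0$. One door $y$ is \emph{open}. Set
\[
w(0^i)=1\ \ (i<d),\qquad w(0^d)=1-2\alpha,\qquad w(y0^j)=(2+\xi)\alpha\ \ (0\le j\le d-|y|),
\]
and $w=0$ elsewhere. The mass is $1+\xi\alpha$. For $i<d$, $\bar w(0^i)$ is $1-2\alpha$ or $1+\xi\alpha$, so the distortion is at most $3\alpha$.

\paragraph{Gadgets.} For a vertex $u$ of a sign tree and $\sigma=\pm1$, we define a weighting $G(u,\sigma)$. If $u$ is a leaf, it is a cell with sign $\sigma\xi(u)$. If $u$ has height $j\ge1$, it begins with a \emph{router} of depth $r_j=6j+4$. The router gives weight $2^{-|x|}$ to binary strings $x$ shorter than $r_j$, weight $2^{-r_j}/(1+\alpha_{j-1}^2)$ to binary strings of length $r_j$, and weight $0$ to all others. Its binary leaves are identified with the children $u'$ of $u$. To the leaf $u'$ we attach two copies of $G(u',\sigma)$ in series.

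\paragraph{Stages.} Stage $i$ begins with one symbol, where $0$ and $1$ encode a choice $\sigma_i=+1$ and $\sigma_i=-1$. Each has weight $1/(2Z)$, with
\[
2Z=(1+\alpha_J)^{2^J}+(1-\alpha_J)^{2^J},
\]
and the other symbols have weight $0$. After this symbol come $2^J$ copies of $G(u,\sigma_i)$ in series, where $u$ is the root of the $i$-th sign tree.

\medskip
The oracle $\muh_\tau$ consists of the $s$ stages in series. Here $\tau$ records the signs and the open doors. Every copy of a cell, identified by the prefix at which it starts, has an independent and uniformly random open door. Let $\mu_\tau$ be the restriction of $\muh_\tau$ to the leaves. For $X\in\Sigma^n$, let $A_\tau(X)=(\zeta_i\sigma_i(X))_{i\le s}$, where a nonbinary choice symbol is read as $-1$.

\subsection{Proof of the lower bound}
We first check that the instance is valid and that its samples are correlated with $\zeta$.

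\begin{lemma}\label{lem:valid}
For every $\tau$, the construction fits in depth $n$, $\mu_\tau$ is a distribution, and $\muh_\tau$ is an $R$-approximate oracle for it. Under $X\sim\mu_\tau$, the coordinates of $A_\tau(X)$ are independent with a common mean $\theta\ge\alpha/2$ that does not depend on $\tau$.
\end{lemma}
\begin{proof}
A gadget of height $J$ has depth $2^J(d+\sum_{j=1}^Jr_j2^{-j})\le2^J(d+16)$. So a stage has depth at most $1+m(d+16)\le10md$.

By induction, $G(u,\sigma)$ has mass $1+\sigma\xi(u)\alpha_j$ when $u$ has height $j$. Indeed,
\[
\frac1{B_j}\sum_{u'}\frac{(1+\sigma\xi(u')\alpha_{j-1})^2}{1+\alpha_{j-1}^2}=1+\frac{2\sigma\alpha_{j-1}}{1+\alpha_{j-1}^2}\cdot\frac{\xi(u)}4 .
\]
Hence every stage has mass $1$.

We have $\alpha_j\le2^{-j}\alpha$ and $|\log(1\pm\alpha_j)|\le\frac43\alpha_j$. Let $\Delta_j$ be the largest distortion of a gadget of height $j$. By \eqref{eq:attach},
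\[
\Delta_j\le\max\big\{\alpha_{j-1}^2+\tfrac83\alpha_{j-1},\ \Delta_{j-1}+\tfrac43\alpha_{j-1}\big\}\le\Delta_{j-1}+3\alpha_{j-1},
\]
so $\Delta_J\le9\alpha$. A series of $2^J$ gadgets has distortion at most $9\alpha+\frac432^J\alpha_J\le11\alpha$. The same bound holds for a stage, whose root has $w=\bar w=1$, and for a series of stages. Finally, $11\alpha\le\log R$.

Given any earlier symbols, stage $i$ chooses $\sigma_i=\zeta_i$ with probability $(1+\alpha_J)^{2^J}/(2Z)$. Thus $\theta=\tanh(2^J\artanh\alpha_J)$. Since $2^J\alpha_J\ge\alpha e^{-4\alpha^2/3}\ge0.9\alpha$, we get $\theta\ge\alpha/2$.
\end{proof}

\paragraph{Probes.} A \emph{probe} names a cell and one of its doors. It \emph{fails} if the door is closed. Otherwise it \emph{succeeds} and reveals the sign of the cell. A \emph{probe strategy} makes adaptive probes and outputs a leaf. It never repeats a probe or probes a cell that it has already opened.

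A query to $\muh_\tau(x)$ can be simulated with at most one failed probe. Read $x$ from left to right. The factors contributed by routers and choice symbols are known in advance. So is the factor of a cell in which $x$ has only zeros. In any other cell, the portion of $x$ begins with a unique door. We probe that door unless its status is already known. If it is open, we know the factor and continue. As soon as a factor is $0$, we answer $0$.

The next lemma shows that successful probes are rare. Write $H$ and $F$ for the numbers of successful and failed probes.

\begin{lemma}\label{lem:doors}
If finitely many cells have independent open doors, each uniform among $D\ge2$ possibilities, then every probe strategy satisfies $\E H\le2\,\E F/(D-1)$.
\end{lemma}
\begin{proof}
Fix a cell, and condition on all randomness except its open door. As long as its probes there fail, the strategy tries a fixed list of $j\le D$ doors. It opens the cell with probability $j/D$. Its expected number of failures at the cell is $\sum_{i=1}^j(1-i/D)\ge j(D-1)/(2D)$. Now sum over cells.
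\end{proof}

Each successful probe reads one leaf of a sign tree. The main technical lemma bounds what such reads reveal about the roots. We use Birkhoff's contraction theorem \cite{Bir57} (see \cite[Chapter~3]{Sen06}) in the following form. For a $2\times2$ matrix $P$ with positive entries, let
\[
\chi(P)=\Big|\log\frac{P_{++}P_{--}}{P_{+-}P_{-+}}\Big|,\qquad\varrho(P)=\tanh\frac{\chi(P)}4 .
\]
Then $\varrho(PP')\le\varrho(P)\varrho(P')$.

\begin{lemma}\label{lem:info}
Suppose a randomized algorithm adaptively makes $H$ reads of leaves of the $s$ sign trees, where $H$ may be random, and outputs $X$. Then the mutual information satisfies $I(\zeta;X)\le22\cdot16^{-J}\,\E H$.
\end{lemma}
\begin{proof}
Condition on the algorithm's randomness. We give it some extra information. For each vertex, count the reads requested in its subtree. When a read is requested, update the counts and go down the path from the root to the requested leaf. Reveal the sign of each vertex whose count has just reached $32^j$, where $j$ is its height. A leaf is thus revealed when it is first read. At most $H/32^j$ vertices of height $j$ are ever revealed.

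We claim that, given any history, revealing a vertex $u$ of height $j$ gives at most $11\cdot16^{j-J}$ nats of information about $\zeta$. The chain rule then yields
\[
I(\zeta;X)\le\sum_{j=0}^J11\cdot16^{j-J}\,\frac{\E H}{32^j}\le22\cdot16^{-J}\,\E H .
\]

Conditioning on a history is the same as conditioning on the signs revealed so far. So the trees remain independent, and only the root of the tree containing $u$ matters. If $j=J$, the information is at most $\log2$. If a proper ancestor of $u$ has been revealed, it is $0$ by the Markov property.

Otherwise, let $u=u_j,u_{j+1},\dots,u_J$ be the path to the root. For $l>j$, the count of $u_l$ is below $32^l$. Let $E_l$ be the part of the history that lies in the subtrees of the siblings of $u_{l-1}$. It involves $t<32^l$ of these siblings. Suppose $\xi(u_l)=a$ and that $t'$ of these $t$ siblings have sign $a$. Then $\xi(u_{l-1})=a$ with probability $(5B_l/8-t')/(B_l-t)$, which differs from $5/8$ by at most $t/B_l\le2^{-l}/16$. Averaging over the siblings' signs gives
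\[
\frac12\le\PP\big(\xi(u_{l-1})=a\mid\xi(u_l)=a,\,E_l\big)\le\frac{1+\eta_l}2,\qquad\eta_l=\frac{1+2^{-l-1}}4 .
\]
Define the matrix $P_l(a,a')=\PP(\xi(u_{l-1})=a',\,E_l\mid\xi(u_l)=a)$. Its entries are positive, since every sign pattern on $t+1$ children is possible for both values of $a$. Row factors cancel in $\chi$, so $\varrho(P_l)\le\eta_l$. The product $P=P_JP_{J-1}\cdots P_{j+1}$ therefore has
\[
\varrho(P)\le e^{1/2}4^{j-J}<0.42,\qquad\chi(P)\le5\varrho(P)\le9\cdot4^{j-J}.
\]

Given the history and the root sign $a$, the probability that $\xi(u)=a'$ is proportional to $P(a,a')f(a')$. Here $f(a')$ is the likelihood of the history strictly below $u$. If $f$ vanishes somewhere, $\xi(u)$ is already determined. Otherwise the log-odds of $\xi(u)$ under the two root signs differ by $\chi(P)$.

The log-partition function of a Bernoulli variable has second derivative at most $1/4$. So the KL divergence between these two laws is at most $\chi(P)^2/8\le11\cdot16^{j-J}$, in either direction. By convexity the same quantity bounds the information, which proves the claim.
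\end{proof}

Combining the last two lemmas shows that a strategy with few failures outputs nearly unbiased choices. Let $U$ be the uniform law on $\{\pm1\}^s$.

\begin{lemma}\label{lem:adv}
Let $\tau$ be random, and let a probe strategy with $\E F\le q$ output $X$. For every $\Ec\subseteq\{\pm1\}^s$,
\[
\PP(A_\tau(X)\in\Ec)\le U(\Ec)+\sqrt{\frac{22q}{m^2(D-1)}} .
\]
\end{lemma}
\begin{proof}
The doors are independent of the signs, so they can be treated as internal randomness in Lemma~\ref{lem:info}. With Lemma~\ref{lem:doors}, this gives $I(\zeta;X)\le44q/(m^2(D-1))$. If $\zeta$ and $X$ were independent, $A_\tau(X)$ would be uniform. By data processing, the KL divergence of its law from $U$ is at most $I(\zeta;X)$. Apply Pinsker's inequality.
\end{proof}

Let $\kappa$ be the total variation distance between $U$ and the law of $s$ independent signs of mean $\theta$. From now on let $\Ec$ be a set attaining this distance. By Lemma~\ref{lem:valid}, a $\delta$-sampler for $\mu_\tau$ satisfies
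\begin{equation}\label{eq:test}
\PP(A_\tau(X)\in\Ec)\ge U(\Ec)+\kappa-\delta .
\end{equation}
We will use the standard estimates
\begin{equation}\label{eq:kappa}
\kappa\ge1-2e^{-s\theta^2/8},\qquad\kappa\ge c_0\min\{1,\theta\sqrt s\}\quad(s\text{ odd}),
\end{equation}
with $c_0>0$ absolute. The first is Hoeffding's inequality at the threshold $s\theta/2$. For the second, the probability of a positive majority has derivative $s2^{-s}\binom{s-1}{(s-1)/2}(1-\theta^2)^{(s-1)/2}$ in $\theta$. This is $\Omega(\sqrt s)$ for $\theta\le s^{-1/2}$.

It remains to select a small class.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $\beta=(1-\delta)/8$. By \eqref{eq:kappa}, some $s=s(R,\delta)$ ensures $\kappa-\delta\ge4\beta$. For $c\le1/(20s)$ we may take $d=\lfloor n/(10sm)\rfloor\ge2$. Put
\[
h=m^2,\qquad q=\lfloor\beta^2h(D-1)/22\rfloor .
\]
Let $\mathcal A$ be the set of deterministic probe strategies that make at most $q$ failed probes and stop, with output $0^n$, if they reach $h+1$ successes. A strategy \emph{wins} on $\tau$ if it reaches $h+1$ successes or outputs $X$ with $A_\tau(X)\in\Ec$. For random $\tau$, the first event has probability at most $\beta$, by Lemma~\ref{lem:doors} and Markov's inequality. By Lemma~\ref{lem:adv}, each strategy then wins with probability at most $U(\Ec)+2\beta$.

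A probe has three possible answers: failure, or success with either sign. Since $q+h\le Dh$, the number of answer sequences with at most $q$ failures and at most $h$ successes is at most
\[
(q+h+1)\sum_{i\le h}2^i\binom{q+h}i\le(Dh+1)(2eD)^h=:T .
\]
After each sequence a strategy chooses a probe, which is specified by a string in $\Sigma^{\le n}$, or an output. Hence $|\mathcal A|\le(3k^n)^T$.

Draw $S_0=\lceil\beta^{-2}T\log(3k^n)\rceil$ independent instances. By Hoeffding's inequality and a union bound, there is an outcome in which every strategy in $\mathcal A$ wins on at most a $U(\Ec)+3\beta$ fraction of them. Let $\F$ consist of their distributions. Since $D\le kn/m$, we have $\log|\F|\le\log S_0\le Cm^2\log(ekn/m)$ for a suitable $C$.

Suppose $\F$ has a $\delta$-sampler making at most $q$ queries. We may enforce this limit on all oracles. Average \eqref{eq:test} over the selected instances, and fix the sampler's randomness so that the average does not decrease. Simulate the resulting algorithm by probes, stopping at $h+1$ successes. This is a strategy in $\mathcal A$ that wins on at least a $U(\Ec)+4\beta$ fraction, a contradiction. Therefore $Q_{R,\delta}(n,k,S)\ge q+1=\Omega(m^2kd)=\Omega(kmn)$.
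\end{proof}

\subsection{Additional lower bounds}
For very small classes, we extend the comb argument of \cite{GMR26} to all $R$, $\delta$ and $k$.

\begin{proposition}\label{prop:small}
For fixed $R>1$ and $\delta<1$, we have $1+Q_{R,\delta}(n,k,S)=\Omega(\min\{S,kn\})$.
\end{proposition}
\begin{proof}
Choose $s$ with $(1-2\alpha)^s\le(1-\delta)/2$, and suppose first that $n\ge s$. Take $d=\lfloor n/s\rfloor$ and select $D'=\min\{S,(k-1)d\}$ doors. Instance $i$ consists of $s$ cells in series, all with sign $0$ and with door $i$ open. It has mass $1$ and distortion at most $3\alpha$.

A string \emph{tries} door $i$ if, in the first cell where it has a nonzero symbol, it begins with door $i$. The oracle of instance $i$ agrees with the function in which all doors are closed, except on strings that try $i$. Fix the sampler's randomness and run it against that function. Its $q$ queries and its output try at most $q+1$ doors. For every other $i$, the run on instance $i$ is identical, and its output does not try $i$.

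A true sample from instance $i$ tries $i$ with probability at least $(1+\delta)/2$. Averaging over $i$ gives $(q+1)/D'\ge(1-\delta)/2$.

If $n<s$, apply the same argument to $\min\{S,k\}$ point masses with distinct first symbols and exact oracles.
\end{proof}

The main construction also gives the sharp dependence on $\gamma$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:gamma}]
Let a $\delta$-sampler make at most $q$ queries in expectation on every instance.

First take a point mass at a uniformly random leaf, with its exact oracle. Regard each coordinate as a cell with $k$ doors, and the output as one more query. Each query is simulated, from left to right, with at most one failed probe. With probability at least $1/2$ all $n$ cells are opened. Lemma~\ref{lem:doors} gives $q+1\ge(k-1)n/4$.

Next use the main construction with $d=2$. Here $\theta\ge\alpha/2\ge\gamma/32$. Let $s$ be the least odd integer above $C_0\delta^2/\gamma^2$. For a large absolute constant $C_0$, the two estimates in \eqref{eq:kappa} give $\kappa\ge3\delta/2$. Also $s=O(\delta^2/\gamma^2)$, because $\delta\ge\gamma/100$.

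If $n<20s$, then $\gamma^4n^2/\delta^2=O(1)$ and the first bound suffices. Otherwise let $m$ be the largest power of $4$ with $20sm\le n$. By \eqref{eq:test} and Lemma~\ref{lem:adv},
\[
q\ge\frac{\delta^2m^2(D-1)}{88}=\Omega\Big(\frac{k\delta^2n^2}{s^2}\Big)=\Omega\Big(\frac{k\gamma^4n^2}{\delta^2}\Big).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $y=k^2n^2/L$, so that $\Lambda=\log(e+y)\ge1$.

\emph{Upper bound.} Two distinct hypotheses differ at some leaf, and a query there eliminates at least one of them. So $S-1$ queries identify $\mus$. Proposition~\ref{prop:smc} gives the bound $O(kn^2)$. If $y<1$, then $\sqrt{L/\Lambda}\ge n$ and these two bounds suffice. If $y\ge1$, apply Theorem~\ref{thm:ub} with $K=4(e+y)^{1/4}$. Then $\log K\ge\Lambda/4$ and
\[
KL=O\big(L\sqrt{y/\Lambda}\,\big)=O\big(kn\sqrt{L/\Lambda}\,\big),
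\]
which gives the middle term.

\emph{Lower bound.} Let $m_0=\min\{n,\sqrt{L/\Lambda}\}$. The minimum in the theorem is at most $\min\{S,kn(1+m_0)\}$. The function $g(t)=t^2\log(ekn/t)$ is increasing on $(0,kn]$. We claim that $g(m_0)\le2L$.

If $m_0=\sqrt{L/\Lambda}$, this follows from $\log(ekn/m_0)=1+\frac12\log(y\Lambda)\le2\Lambda$. If $m_0=n$, then $n^2\Lambda\le L$ and $g(n)=n^2\log(ek)$. When $y\ge k$ we have $\log(ek)\le2\Lambda$. When $y<k$ we have $L>kn^2\ge g(n)$. This proves the claim.

Since $\log(ekn/m_0)\ge1$, it follows that $g(\epsilon m_0)\le2\epsilon^2\log(e/\epsilon)L$ for $0<\epsilon<1$. With $c,C$ from Theorem~\ref{thm:lb}, choose a constant $\epsilon\le c$ so small that $Cg(\epsilon m_0)\le L$. If $\epsilon m_0\ge1$, apply Theorem~\ref{thm:lb} with $m$ the largest power of $4$ not exceeding $\epsilon m_0$. This gives $Q=\Omega(kn(1+m_0))$. Otherwise $m_0=O(1)$, and Proposition~\ref{prop:small} gives the required bound.
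\end{proof}

\begin{thebibliography}{GCR+26}
\bibitem[BB20]{BB20} S.~Ben-David and E.~Blais. A tight composition theorem for the randomized query complexity of partial functions. In \emph{FOCS}, 2020. arXiv:2002.10809.
\bibitem[Bir57]{Bir57} G.~Birkhoff. Extensions of Jentzsch's theorem. \emph{Transactions of the AMS}, 85:219--227, 1957.
\bibitem[GCR+26]{GCR26} N.~Golowich, F.~Chen, D.~Rohatgi, R.~Singhal, C.~Domingo-Enrich, D.~J.~Foster and A.~Krishnamurthy. Reject, resample, repeat: Understanding parallel reasoning in language model inference. arXiv:2603.07887, 2026.
\bibitem[GMR26]{GMR26} N.~Golowich, A.~Moitra and D.~Rohatgi. The power of test-time training for approximate sampling. arXiv:2606.11437, 2026.
\bibitem[Heg95]{Heg95} T.~Heged\"us. Generalized teaching dimensions and the query complexity of learning. In \emph{COLT}, pages 108--117, 1995.
\bibitem[HS10]{HS10} T.~P.~Hayes and A.~Sinclair. Liftings of tree-structured Markov chains. In \emph{APPROX-RANDOM}, 2010.
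\bibitem[JVV86]{JVV86} M.~Jerrum, L.~Valiant and V.~Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoretical Computer Science}, 43:169--188, 1986.
\bibitem[New91]{New91} I.~Newman. Private vs.\ common random bits in communication complexity. \emph{Information Processing Letters}, 39:67--71, 1991.
\bibitem[Sen06]{Sen06} E.~Seneta. \emph{Non-negative Matrices and Markov Chains}. Springer, revised printing, 2006.
\bibitem[SJ89]{SJ89} A.~Sinclair and M.~Jerrum. Approximate counting, uniform generation and rapidly mixing Markov chains. \emph{Information and Computation}, 82:93--133, 1989.
\bibitem[ZL26]{ZL26} Y.~Zhu and Y.~Lu. On the power of (approximate) reward models for inference-time scaling. arXiv:2602.01381, 2026.
\end{thebibliography}
\end{document}
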